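\documentclass[leqno,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\P{{\bf P}}
\def\E{{\bf E}}
\def\ee{\mathrm{e}}
\def\F{\mathcal{F}}
\def\B{\mathcal{B}}
\def\1{{\bf 1}}
\DeclareMathOperator{\re}{Re}

\title{A short proof of the first order transition\\ for the branching random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\leftskip=2truecm \rightskip=2truecm \small
\noindent{\slshape\bfseries Abstract.}
For a branching random walk in the boundary case, let $W_\beta$ and $D_\infty$ be the limits of the additive and derivative martingales. Madaule proved that $W_\beta/(1-\beta)\to 2D_\infty$ in probability as $\beta\uparrow1$. We give a short proof under the same assumptions, and obtain almost sure convergence. It uses one classical martingale inequality and Cauchy's formula, and no estimate on random walks.\par}

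\section{Introduction}

Let $\Theta$ be a point process on $\mathbb R$, with finitely or countably many points. A branching random walk starts from one ancestor at $0$, and the children of each particle are displaced from it according to an independent copy of $\Theta$. We write $|x|$ for the generation of a particle $x$ and $V(x)$ for its position. The $\sigma$-field $\F_n$ is generated by the first $n$ generations, and $\P^*$ is the probability $\P$ conditioned on survival.

Our assumptions are those of Madaule \cite[Theorem 1.1]{Mad}. The walk is supercritical and in the boundary case:
\begin{align}
\label{H1}
&\E\Big(\sum_{|x|=1}\ee^{-V(x)}\Big)=1, && \E\Big(\sum_{|x|=1}1\Big)>1,\\
\label{H2}
&\E\Big(\sum_{|x|=1}V(x)\ee^{-V(x)}\Big)=0, && \sigma^2:=\E\Big(\sum_{|x|=1}V(x)^2\ee^{-V(x)}\Big)<\infty,
\end{align}
and, for some $0<2\delta_-<\epsilon_0<\frac14$,
\begin{equation}
\label{H3}
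\E\Big(\Big(\sum_{|x|=1}\ee^{-(1-2\delta_-)V(x)}\Big)^{1+2\epsilon_0}\Big)<\infty .
\end{equation}

Define the partition function and its mean in the first generation by
\[
Z_n(s):=\sum_{|x|=n}\ee^{-sV(x)},\qquad m(s):=\E(Z_1(s)).
\]
The \emph{additive martingale} and the \emph{derivative martingale} are
\[
W_{\beta,n}:=m(\beta)^{-n}Z_n(\beta),\qquad D_n:=\sum_{|x|=n}V(x)\ee^{-V(x)},
\]
and their limits are denoted by $W_\beta$ and $D_\infty$. Biggins \cite{Big77} showed that $W_\beta=0$ for $\beta\ge1$, and $D_\infty$ is positive $\P^*$-a.s.\ by Biggins and Kyprianou \cite{BK} and A\"id\'ekon \cite{Aid}. So the following theorem says that the derivative of $\beta\mapsto W_\beta$ jumps at $\beta=1$. These earlier results are not used in its proof.

\begin{theorem}
\label{main}
Assume \eqref{H1}, \eqref{H2} and \eqref{H3}. Almost surely, the limit $W_\beta$ exists for all $\beta$ close to $1$, and
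\begin{equation}
\label{eqmain}
\lim_{\beta\uparrow1}\frac{W_\beta}{1-\beta}=2D_\infty .
\end{equation}
In particular, \eqref{eqmain} holds in $\P^*$ probability.
\end{theorem}

The last assertion is Madaule's theorem. We deduce Theorem \ref{main} from a second result, in which the growth of $Z_n(s)$ is removed by subtraction instead of division. Let
\begin{equation}
\label{defA}
A_n(s):=Z_n(s)-(m(s)-1)\sum_{k=0}^{n-1}Z_k(s),\qquad n\ge0,
\end{equation}
be the martingale part in the Doob decomposition of $Z_n(s)$. Unlike $W_{s,n}$, it stays smooth across $s=1$, uniformly in $n$.

\begin{theorem}
\label{smooth}
Assume \eqref{H1}, \eqref{H2} and \eqref{H3}. There exist $\eta>0$ and an a.s.\ finite random variable $\Gamma$ such that
\[
|A_n(s)|\le\Gamma\quad\text{and}\quad|A_n''(s)|\le\Gamma,\qquad\text{for all } n\ge0\text{ and } s\in[1-\eta,1+\eta].
\]
Moreover $A_n'(1)=-D_n$, and $D_n$ converges a.s.\ to a finite limit.
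\end{theorem}

The link between the two theorems is that $W_s$ is an average of the $A_n(s)$, with geometric weights that depend only on $m(s)$. If $\hat\beta>1$ satisfies $m(\hat\beta)=m(\beta)$, then $W_\beta=W_\beta-W_{\hat\beta}$ is an average of the differences $A_n(\beta)-A_n(\hat\beta)$. These are close to $(\hat\beta-\beta)D_n$, and $\hat\beta-\beta\sim2(1-\beta)$ gives the factor $2$.

The proof in \cite{Mad} compares $W_\beta$ with $W_{\beta,n}$ for $n$ of order $(1-\beta)^{-2}$. It needs the Seneta--Heyde theorem of A\"id\'ekon and Shi \cite{AS}, the convergence of polymer trajectories to the Brownian meander, tail estimates for conditioned random walks, and a moment bound on $W_\beta$ obtained from a spine decomposition. Aru, Powell and Sep\'ulveda \cite{APS} followed this scheme, with some simplifications, for the Liouville measure, and Powell \cite{Pow} extended the result to general Gaussian multiplicative chaos. The closest recent work is by Chen and Pain \cite{CP}. For branching Brownian motion they prove that \eqref{eqmain} holds almost surely, by a contour integral argument for complex additive martingales, and they find the fluctuations, building on \cite{MP} and its sequel. To our knowledge, almost sure convergence is new for general branching random walks. The present proof uses no Seneta--Heyde norming, no change of measure, no renewal function and no invariance principle.

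Several of its ingredients have precedents. Combining an $L^p$ martingale inequality with Cauchy's formula is the method of Biggins \cite{Big92}, which also inspired \cite{CP}. Truncating a martingale and summing the moments of its increments over the whole tree is done by Kolesko and Meiners \cite{KM}. Lemma \ref{sum} below replaces the usual Green function bound for a killed random walk, found for instance in \cite{Aid}. Differences of two exponentials with conjugate parameters are familiar from branching Brownian motion with absorption, see Harris, Harris and Kyprianou \cite{HHK}. What we add is the use of the martingale \eqref{defA} on both sides of the critical point.

Section 2 contains elementary preliminaries. We prove Theorem \ref{smooth} in Section 3 and Theorem \ref{main} in Section 4.

\section{Preliminaries}

\subsection{The partition function near the critical point}

Since $\ell^u$ norms decrease with $u$,
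\begin{equation}
\label{norm}
Z_n(t)\le Z_n(s)^{t/s},\qquad 0<s\le t .
\end{equation}
The nonnegative martingale $Z_n(1)$ converges, so almost surely
\begin{equation}
\label{bounded}
\sup_n Z_n(t)\le\Big(\sup_nZ_n(1)\Big)^t<\infty\qquad\text{for all }t\ge1 .
\end{equation}

Put $a:=1-2\delta_-$ and $b:=a(1+2\epsilon_0)$. As $b>(1-\epsilon_0)(1+2\epsilon_0)>1$, we have $0<a<1<b<2$. By \eqref{norm} and \eqref{H3},
\begin{equation}
\label{mom}
\E(Z_1(t)^u)\le1+\E\big(Z_1(a)^{1+2\epsilon_0}\big)<\infty\qquad\text{if } t\ge a,\ u>0,\ tu\le b .
\end{equation}
In particular $\E(Z_n(t))=m(t)^n$ is finite for $t\in[a,b]$. Hence $m$ and, almost surely, all the $Z_n$ and $A_n$ are holomorphic in the strip $a<\re s<b$, where they may be differentiated term by term.

We have $m(1)=1$, $m'(1)=0$ and $m''(1)=\sigma^2$. Also $m''>0$ on $(a,b)$: otherwise all displacements would vanish and the two parts of \eqref{H1} would contradict each other. Thus $m>1$ on $(a,b)\setminus\{1\}$, and for $\beta<1$ close to $1$ there is a unique $\hat\beta\in(1,b)$ with $m(\hat\beta)=m(\beta)$. As $\beta\uparrow1$ we have $\hat\beta\downarrow1$, and $m(t)-1\sim\frac{\sigma^2}2(t-1)^2$ gives $\hat\beta-1\sim1-\beta$. Therefore
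\begin{equation}
\label{two}
\hat\beta-\beta\sim2(1-\beta).
\end{equation}

\subsection{A martingale inequality}

For $1<p\le2$ there is a constant $c_p$ such that every complex martingale $(M_n)$ with $M_0=0$ satisfies
\begin{equation}
\label{vBE}
\E\Big(\sup_n|M_n|^p\Big)\le c_p\sum_{n\ge0}\E\big(|M_{n+1}-M_n|^p\big).
\end{equation}
This is the inequality of von Bahr and Esseen \cite{vBE} combined with Doob's maximal inequality, applied to the real and imaginary parts.

\subsection{The martingale $A_n(s)$}

For a particle $x$, let $Z^x(s):=\sum_y\ee^{-s(V(y)-V(x))}$, the sum being over the children $y$ of $x$. Given $\F_n$, the $Z^x(s)$ with $|x|=n$ are independent copies of $Z_1(s)$. For $a<\re s<b$ we have $A_0(s)=1$ and
\begin{equation}
\label{incr}
A_{n+1}(s)-A_n(s)=Z_{n+1}(s)-m(s)Z_n(s)=\sum_{|x|=n}\ee^{-sV(x)}\big(Z^x(s)-m(s)\big),
\end{equation}
so $(A_n(s))_{n\ge0}$ is a martingale. Differentiating \eqref{defA}, with $m(1)=1$ and $m'(1)=0$, gives $A_n'(1)=Z_n'(1)=-D_n$.

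\medskip
\noindent{\bf Convention:} The letters $c,c',c''$ stand for finite constants that do not depend on $n$ or $s$.

\section{Proof of Theorem \ref{smooth}}

Fix $p\in(1,b)$, and then $\eta>0$ so small that
\[
1-2\eta>a,\qquad q:=p(1-2\eta)>1,\qquad p(1+2\eta)<b .
\]
The disc $\B:=\{s\in\mathbb C:|s-1|\le2\eta\}$ lies in the strip $a<\re s<b$. For an integer $K\ge1$, let
\[
\tau=\tau_K:=\inf\{n\ge0:\ Z_n(q)>K\}.
\]
By \eqref{bounded}, almost surely $\tau_K=\infty$ for some $K$. It is therefore enough to fix $K$ and prove the theorem on the event $\{\tau=\infty\}$.

\begin{lemma}
\label{sum}
We have $\displaystyle\sum_{n\ge0}\E\big(Z_n(q)\1_{\{n<\tau\}}\big)<\infty$.
\end{lemma}

In Step A we deduce Theorem \ref{smooth} from this lemma, which is proved in Step B.

\subsection{Step A: from Lemma \ref{sum} to Theorem \ref{smooth}}

Let $s\in\B$. By \eqref{mom}, $\E(|Z_1(s)-m(s)|^p)\le2^p\,\E(Z_1(\re s)^p)\le c$. Given $\F_n$, the terms of the last sum in \eqref{incr} are independent and centred. Applying \eqref{vBE} to its partial sums, we get
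\[
\E\big(|A_{n+1}(s)-A_n(s)|^p\,\big|\,\F_n\big)\le c'Z_n(p\re s).
\]
Since $q\le p\re s\le2q$, inequality \eqref{norm} gives $Z_n(p\re s)\le KZ_n(q)$ on $\{n<\tau\}$. We now apply \eqref{vBE} to the stopped martingale $A_{n\wedge\tau}(s)-1$. With Lemma \ref{sum}, this yields
\begin{equation}
\label{Lp}
\sup_{s\in\B}\E\Big(\sup_n|A_{n\wedge\tau}(s)-1|^p\Big)\le c''\sum_{n\ge0}\E\big(Z_n(q)\1_{\{n<\tau\}}\big)<\infty .
\end{equation}
By \eqref{Lp} and Fubini's theorem, the random variable
\[
Y:=\frac1{2\pi}\int_{\partial\B}\sup_n|A_{n\wedge\tau}(z)|\,|\mathrm dz|
\]
is integrable. Cauchy's formula bounds the derivatives:
\[
\big|A^{(j)}_{n\wedge\tau}(s)\big|\le j!\,\eta^{-j-1}\,Y,\qquad j,n\ge0,\quad|s-1|\le\eta .
\]
The cases $j=0$ and $j=2$ give the required bounds on $\{\tau=\infty\}$. The case $j=1$, $s=1$ shows that the martingale $D_{n\wedge\tau}$ is bounded in $L^1$. Hence $D_n$ converges a.s.\ on $\{\tau=\infty\}$. \hfill$\Box$

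\subsection{Step B: proof of Lemma \ref{sum}}

As $m(q)>1$, we can choose $L>0$ such that $\rho:=\E(Z_1(q)\wedge L)>1$. Set $U_n:=Z_n(q)\wedge(KL)$. On $\{n<\tau\}$,
\[
U_{n+1}\ge\sum_{|x|=n}\ee^{-qV(x)}\big(Z^x(q)\wedge L\big),
\]
because the right side is at most $Z_{n+1}(q)$ and also at most $LZ_n(q)\le KL$. Take conditional expectations and subtract $U_n\le Z_n(q)$:
\[
\E(U_{n+1}-U_n\,|\,\F_n)\ge(\rho-1)Z_n(q)\qquad\text{on }\{n<\tau\}.
\]
Summing over $n<N$ gives, for every $N$,
\[
(\rho-1)\sum_{n=0}^{N-1}\E\big(Z_n(q)\1_{\{n<\tau\}}\big)\le\E(U_{N\wedge\tau}-U_0)\le KL .
\]
The lemma follows. \hfill$\Box$

\section{Proof of Theorem \ref{main}}

We work on the event of probability one where \eqref{bounded} and the conclusions of Theorem \ref{smooth} hold. From here on the argument is deterministic.

Let $s\in[1-\eta,1+\eta]$ with $s\ne1$, and put $r:=1/m(s)\in(0,1)$. By \eqref{incr},
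\[
W_{s,n+1}-W_{s,n}=r^{n+1}\big(A_{n+1}(s)-A_n(s)\big).
\]
Since $W_{s,0}=A_0(s)=1$, summation by parts gives
\[
W_{s,N}=r^NA_N(s)+(1-r)\sum_{n=0}^{N-1}r^nA_n(s).
\]
As $|A_n(s)|\le\Gamma$, the limit $W_s$ exists and
\begin{equation}
\label{abel}
W_s=(1-r)\sum_{n\ge0}r^nA_n(s).
\end{equation}

Now take $\beta<1$ so close to $1$ that $[\beta,\hat\beta]\subset[1-\eta,1+\eta]$. The parameters $\beta$ and $\hat\beta$ have the same value of $r$. Moreover $W_{\hat\beta}=\lim_nr^nZ_n(\hat\beta)=0$ by \eqref{bounded}. Subtracting the two instances of \eqref{abel}, we obtain
\[
\frac{W_\beta}{\hat\beta-\beta}=(1-r)\sum_{n\ge0}r^n\,\frac{A_n(\beta)-A_n(\hat\beta)}{\hat\beta-\beta}.
\]
By the mean value theorem, the last fraction equals $-A_n'(s_n)$ for some $s_n\in(\beta,\hat\beta)$. Since $|A_n''|\le\Gamma$, it differs from $-A_n'(1)=D_n$ by at most $\Gamma(\hat\beta-\beta)$. The weights $(1-r)r^n$ sum to $1$, so
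\begin{equation}
\label{final}
\Big|\frac{W_\beta}{\hat\beta-\beta}-(1-r)\sum_{n\ge0}r^nD_n\Big|\le\Gamma\,(\hat\beta-\beta).
\end{equation}
Let $\beta\uparrow1$. Then $r\uparrow1$, each weight tends to $0$, and $D_n\to D_\infty$ implies that $(1-r)\sum_nr^nD_n\to D_\infty$. Together with \eqref{final} and \eqref{two}, this proves \eqref{eqmain} $\P$-almost surely. Survival has positive probability by \eqref{H1}, so \eqref{eqmain} also holds $\P^*$-almost surely, and hence in $\P^*$ probability. \hfill$\Box$

\end{document}
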